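\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimHt}{\dim_{\mathrm H,t}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the dimension formula\\ for the graph of multifractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Hurst function of a multifractional Brownian motion (mBm) is merely continuous, its oscillations contribute to the size of the graph. Balan\c{c}a expressed the local Hausdorff dimension of this graph, simultaneously at all non-zero times, through a parabolic dimension of the graph of the Hurst function. We give a short and self-contained proof of his theorem. The lower bound comes from one interpolation inequality and a negative moment of a Gaussian variable. The argument also covers the origin, as well as graphs and images of Borel sets. In a separate section, we recover the Box dimension of the graph and the pointwise H\"older exponent.
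\end{abstract}

\noindent\emph{AMS subject classifications:} 60G15, 60G17, 60G22, 28A78.\\
\emph{Keywords:} Box dimension, Hausdorff dimension, H\"older regularity, multifractional Brownian motion, parabolic metric.

\section{Introduction}

Peltier and L\'evy V\'ehel \cite{PLV} and Benassi, Jaffard and Roux \cite{BJR} defined the multifractional Brownian motion (mBm) by letting the Hurst index of a fractional Brownian motion (fBm) depend on time. The process has the form $X_t=B(t,H(t))$, where $B$ is a Gaussian field and $H:\R\to(0,1)$ is a deterministic function. If $H$ is H\"older continuous with an exponent larger than $\sup H$, then $X$ locally resembles an fBm, and its graph has dimension $2-H(t)$ near $t$ \cite{PLV}.

Rougher Hurst functions leave a trace on the sample paths. Herbin \cite{Herbin} estimated the variance of the increments in this setting and computed the H\"older exponents at a fixed time. Ayache \cite{Ayache} showed that the pointwise exponent can be random, because of the zeros of $\partial_hB$. Herbin, Arras and Barruel \cite{HAB} bounded the Hausdorff dimension of the graph by means of local exponents. The exact value was found by Balan\c{c}a \cite[Theorem 4.2]{Bal}: with probability one,
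\begin{equation}\label{eq:intro}
 \forall t\in\R\setminus\{0\};\quad
 \dimHt\gr(X)=1+H(t)\bigl(\dimHt(\gr(H);\varrho_{H(t)})-1\bigr),
\end{equation}
where $\varrho_{H(t)}$ is a parabolic metric. This is the counterpart of a theorem of Peres and Sousi \cite{PS} on fBm with variable drift.

The difficulty in \eqref{eq:intro} is the lower bound. For $s>1$, the expected $s$-energy of the graph can be too large to be useful, since it gives too much weight to the event that $\partial_hB$ is small. The proof in \cite{Bal}, which is the only one we know, splits the energy into two regions. One is estimated in expectation, using Herbin's variance estimate. The other is estimated pathwise, using an integral representation of $B$ and a Littlewood--Paley analysis of its derivatives. A semi-continuity theorem for local parabolic dimensions then leads from a fixed time to all times.

The purpose of this paper is to prove \eqref{eq:intro} more simply. We factor the energy kernel instead of splitting the domain of integration. One factor is bounded pathwise. The other is a power of order less than one, whose expectation is immediate. This takes two displays, \eqref{eq:moment} and \eqref{eq:key}. Since the resulting bounds hold on whole intervals, no semi-continuity argument is needed. The two facts about $B$ that we use are essentially known, the first from \cite{AT,Ayache,Bal} and the second from \cite{Herbin}. We prove both directly, so that the only outside tools are Kolmogorov's criterion, Frostman's lemma and the energy method.

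Section~\ref{sec:field} contains these two facts, and Section~\ref{sec:haus} proves the dimension formula (Theorem~\ref{th:haus}). Section~\ref{sec:more}, which is not needed for \eqref{eq:intro}, derives the formulas of \cite{Bal} for the Box dimension and the pointwise exponent. We do not study the 2-microlocal frontier. Two elementary covering lemmas are placed in the Appendix.

\section{Spectral representation}\label{sec:field}

As in \cite{ST,Bal}, let $(a^+,a^-)\neq(0,0)$ and $B=a^+B^++a^-B^-$, where
\[
 B^\pm(t,h)=\frac1{\Gamma(h+\frac12)}\int_\R\bigl[(t-x)_\pm^{h-1/2}-(-x)_\pm^{h-1/2}\bigr]\,\dd W_x,
 \qquad (t,h)\in\R\times(0,1).
\]
In the well-balanced case $a^+=a^-$, the field is further divided by $h-\frac12$ and extended to $h=\frac12$ by continuity. The mBm is the process $X_t=B(t,H(t))$, and $H$ is continuous unless we say otherwise.

Plancherel's identity turns this definition into the usual harmonizable one \cite{ST}. Regard $L^2=L^2((0,\infty);\C)$ as a real Hilbert space. There is a linear isometry $\W$ from $L^2$ to a space of centered Gaussian variables such that
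\begin{equation}\label{eq:spectral}
 B(t,h)=\W(f_{t,h}),\qquad f_{t,h}(\xi)=\kappa(h)\,(\e^{it\xi}-1)\,\xi^{-h-1/2}.
\end{equation}
With $\phi=\frac\pi2(h+\frac12)$, we have $\sqrt\pi\,\kappa(h)=a^+\e^{-i\phi}+a^-\e^{i\phi}$ if $a^+\ne a^-$, and $\sqrt\pi\,\kappa(h)=2a^+\cos\phi/(h-\frac12)$ otherwise. In both cases $\kappa$ is smooth and has no zero in $(0,1)$. Nothing else about $\kappa$ will be used.

Throughout, $p=(u,h)$ and $q=(v,k)$ are points of the plane. For $0<a\le1$, we set
\[
 \varrho_a(p,q)=\max\{|u-v|^a,|h-k|\}\qquad\text{and}\qquad \Phi(t,h)=(t,B(t,h)).
\]
Thus $\Phi$ maps the graph of $H$ onto the graph of $X$. The letters $c,C$ denote positive deterministic constants, and $K$ denotes a finite random constant. All may change from line to line.

The first lemma says that $\Phi$ is Lipschitz for the parabolic metric, and bi-Lipschitz away from the zeros of $\partial_hB$. The comparison (ii) is the one behind the pathwise estimates of \cite[Section 4]{Bal}.

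\begin{lemma}\label{lem:path}
The continuous version of $B$ exists and is smooth in $h$. With probability one, the following two statements hold.
\begin{enumerate}
\item[(i)] For all compact intervals $I\subset\R$, $J\subset(0,1)$ and all $0<a<\min J$, we have $\varrho_a(\Phi p,\Phi q)\le K\varrho_a(p,q)$ on $I\times J$.
\item[(ii)] If $\partial_hB(t_0,h_0)\ne0$ and $0<a<h_0$, then $\varrho_a(p,q)\le K\varrho_a(\Phi p,\Phi q)$ on a neighbourhood of $(t_0,h_0)$.
\end{enumerate}
Moreover, for each fixed $(t_0,h_0)$ with $t_0\neq0$, we have $\partial_hB(t_0,h_0)\ne0$ almost surely.
\end{lemma}

\begin{proof}
Fix $I$, $J$ and $a<a'<\min J$. For $u,v\in I$, $h\in J$ and $j\ge0$,
\[
 |\partial_h^j(f_{u,h}-f_{v,h})(\xi)|\le C\min\{|u-v|\xi,2\}\,(1+|\log\xi|)^j\,\xi^{-h-1/2}.
\]
Bound the minimum by $|u-v|\xi$ for $\xi\le1$, and by $2(|u-v|\xi)^{a'}$ for $\xi>1$. Since $f_{0,h}=0$, this shows that $h\mapsto f_{t,h}$ is smooth in $L^2$, and that
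\[
 \|\partial_h^j(f_{u,h}-f_{v,h})\|\le C|u-v|^{a'}.
\]
Let $n\ge1$. Expanding $f_{t,h}$ in an orthonormal basis, we may view $B(t,\cdot)$ as a Gaussian element of the Sobolev space $S=W^{n+1,2}(J)$, with
\[
 \E\|B(u,\cdot)-B(v,\cdot)\|_S^2=\sum_{j\le n+1}\int_J\|\partial_h^j(f_{u,h}-f_{v,h})\|^2\,\dd h\le C|u-v|^{2a'}.
\]
All moments of a Gaussian vector are comparable. Hence Kolmogorov's criterion \cite[Theorem 3.23]{Kal} gives an $a$-H\"older version of $t\mapsto B(t,\cdot)$ with values in $S\subset C^n(J)$. Continuous versions agree almost surely, and countably many choices of $I,J,a,n$ suffice.

In particular $\partial_hB$ is jointly continuous. By the mean value theorem, for some $h'$ between $h$ and $k$,
\[
 B(p)-B(q)=\partial_hB(v,h')\,(h-k)+O(|u-v|^a)
\]
uniformly on $I\times J$. This gives (i) because $\partial_hB$ is bounded. It gives (ii) on any small rectangle where $|\partial_hB|$ is bounded away from zero.

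Finally, $\partial_hB(t_0,h_0)=\W(g)$ almost surely, where
\begin{equation}\label{eq:g}
 g(\xi)=\bigl(\kappa'(h_0)-\kappa(h_0)\log\xi\bigr)(\e^{it_0\xi}-1)\,\xi^{-h_0-1/2}.
\end{equation}
If $t_0\ne0$, the zeros of $g$ are isolated, so this Gaussian variable is non-degenerate.
\end{proof}

The second lemma is a form of Herbin's lower bound \cite{Herbin} for the standard deviation $\sigma(p,q)=\|f_p-f_q\|$ of $B(p)-B(q)$.

\begin{lemma}\label{lem:var}
Let $t_0\ne0$ and $0<h_0<b<1$. Then $\sigma(p,q)\ge c\,\varrho_b(p,q)$ on a neighbourhood of $(t_0,h_0)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(p,q)$. With $g$ as in \eqref{eq:g}, the function $G(p)=\operatorname{Re}\int_1^2f_p\,\bar g\,\dd\xi$ is $C^1$ and satisfies $\partial_hG(t_0,h_0)>0$. Also $|G(p)-G(q)|\le C\sigma$. On a small rectangle around $(t_0,h_0)$, the mean value theorem therefore gives
\begin{equation}\label{eq:low}
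 |h-k|\le C(\sigma+|u-v|).
\end{equation}
By scaling, $\|f_{u,h}-f_{v,h}\|=\|f_{1,h}\|\,|u-v|^h\ge c|u-v|^b$. Since $\|f_{v,h}-f_{v,k}\|\le C|h-k|$, we obtain
\[
 |u-v|^b\le C(\sigma+|h-k|)\le C(\sigma+|u-v|).
\]
As $b<1$, the last term is absorbed by the left side once the rectangle is small enough. Hence $|u-v|^b\le C\sigma$, and \eqref{eq:low} then yields $|h-k|\le C\sigma$.
\end{proof}

\section{Hausdorff dimension of the graph and images}\label{sec:haus}

For $A\subset\R^2$, let $\dim_aA=\dimH(A;\varrho_a)$ be the Hausdorff dimension of $A$ for the metric $\varrho_a$. This parabolic dimension goes back to Taylor and Watson \cite{TW}. We set $\dimH\emptyset=0$, and we write $\gr(f,F)=\{(t,f(t)):t\in F\}$ and $\gr(f)=\gr(f,\R)$. A subscript $t$ means that time is localised at $t$. For instance,
\[
 \dimHt\gr(f,F)=\lim_{I\downarrow t}\dimH\gr(f,F\cap I),\qquad
 \dimHt f(F)=\lim_{I\downarrow t}\dimH f(F\cap I),
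\]
where $I$ runs over open intervals shrinking to $t$.

We use two classical facts.
\begin{itemize}
\item \emph{Frostman's lemma.} If $A\subset\R^2$ is Borel and $0<\gamma<\dim_bA$, then some probability measure $\mu$ with compact support in $A$ satisfies $\iint\varrho_b^{-\gamma}\,\dd\mu\,\dd\mu<\infty$. See \cite{How}. The case of compact sets \cite[Theorem 8.17]{Mat} is enough for \eqref{eq:intro}.
\item \emph{The energy method.} If a compact subset of $\R^d$ carries a non-zero finite measure $\nu$ with $\iint|x-y|^{-s}\,\nu(\dd x)\nu(\dd y)<\infty$, then its Hausdorff dimension is at least $s$ \cite[Theorem 4.13]{Fal}.
\end{itemize}

The central estimate concerns the image under $\Phi$ of a fixed set, which need not be a graph. Put
\[
 \psi_a(\gamma)=\min\{\gamma,\,1+a(\gamma-1)\}.
\]
The minimum equals the first term for $\gamma\le1$ and the second for $\gamma\ge1$.

\begin{proposition}\label{prop:main}
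Let $0<a<b<1$, and let $J\subset(a,b)$ be a compact interval. Suppose $A$ is a bounded Borel subset of $(\R\setminus\{0\})\times J$. Then, with probability one,
\begin{gather*}
 \psi_a(\dim_bA)\le\dimH\Phi(A)\le\psi_a(\dim_aA),\\
 1\wedge\dim_bA\le\dimH B(A)\le1\wedge\dim_aA.
\end{gather*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}(i), neither $\dim_a\Phi(A)$ nor $\dimH B(A)$ exceeds $\dim_aA$. The upper bounds now follow from Lemma~\ref{lem:para}(i).

For the lower bounds we may assume $\dim_bA>0$. Take $0<\theta<\gamma<\dim_bA$ with $\theta<1$. Let $\mu$ be given by Frostman's lemma, and fix a point $p_0$ of its support. Let $V$ be a neighbourhood of $p_0$, of diameter at most one, on which Lemma~\ref{lem:var} holds. Since $\theta<1$, we have $\E|B(p)-B(q)|^{-\theta}=C\sigma(p,q)^{-\theta}$, and therefore
\begin{equation}\label{eq:moment}
 \E\iint_{V\times V}\frac{\mu(\dd p)\,\mu(\dd q)}{\varrho_b(p,q)^{\gamma-\theta}\,|B(p)-B(q)|^{\theta}}
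 \le C\iint\frac{\mu(\dd p)\,\mu(\dd q)}{\varrho_b(p,q)^\gamma}<\infty.
\end{equation}
So the double integral on the left is almost surely finite.

Almost surely $\partial_hB(p_0)\ne0$. By Lemma~\ref{lem:path}(ii), there is then a random closed neighbourhood $Q\subset V$ of $p_0$ on which
\[
 \varrho_b(p,q)\le\varrho_a(p,q)\le K\varrho_a(\Phi p,\Phi q)\le K|\Phi p-\Phi q|^a.
\]
We also have $|B(p)-B(q)|\le|\Phi p-\Phi q|$. Multiplying powers of these two inequalities gives
\begin{equation}\label{eq:key}
 \varrho_b(p,q)^{\gamma-\theta}\,|B(p)-B(q)|^{\theta}\le K\,|\Phi p-\Phi q|^{\,\theta+a(\gamma-\theta)},\qquad p,q\in Q.
\end{equation}
Now $\mu(Q)>0$, because $p_0$ lies in the support of $\mu$. By \eqref{eq:moment} and \eqref{eq:key}, the image of $\mu|_Q$ under $\Phi$ has finite energy of order $\theta+a(\gamma-\theta)$. By \eqref{eq:moment} alone, its image under $B$ has finite energy of order $\theta$. Hence, almost surely,
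\[
 \dimH\Phi(A)\ge\theta+a(\gamma-\theta)\qquad\text{and}\qquad\dimH B(A)\ge\theta.
\]
Let $\gamma\uparrow\dim_bA$ and $\theta\uparrow1\wedge\dim_bA$ along sequences.
\end{proof}

It remains to let $a$ and $b$ approach $H(t)$.

\begin{theorem}\label{th:haus}
Let $X$ be an mBm with continuous Hurst function $H$. With probability one,
\begin{equation}\label{eq:main}
 \forall t\in\R;\quad\dimHt\gr(X)=1+H(t)\bigl(\dimHt(\gr(H);\varrho_{H(t)})-1\bigr).
\end{equation}
More generally, fix a Borel set $F\subset\R$ and put $\gamma_F(t)=\dimHt(\gr(H,F);\varrho_{H(t)})$. With probability one,
\begin{equation}\label{eq:general}
 \forall t\in\R;\quad\dimHt\gr(X,F)=\psi_{H(t)}(\gamma_F(t))\quad\text{and}\quad\dimHt X(F)=1\wedge\gamma_F(t).
\end{equation}
\end{theorem}

\begin{proof}
Consider all bounded open intervals $I$ with rational endpoints, and all rationals $0<a<b<1$, such that $H(F\cap I)$ lies in a compact subset of $(a,b)$. Almost surely, Proposition~\ref{prop:main} holds for all these choices at once, with $A=\gr(H,(F\cap I)\setminus\{0\})$. Omitting the time $0$ changes no Hausdorff dimension.

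On this event, take any $t\in\R$ and any rationals $a<H(t)<b$ in $(0,1)$. For $0<r<1$, write $\gamma_r=\dimHt(\gr(H,F);\varrho_r)$. Every small enough rational interval around $t$ is admissible, by continuity of $H$ at $t$. Letting $I\downarrow t$ gives
\[
 \psi_a(\gamma_b)\le\dimHt\gr(X,F)\le\psi_a(\gamma_a),\qquad
 1\wedge\gamma_b\le\dimHt X(F)\le1\wedge\gamma_a.
\]
By Lemma~\ref{lem:para}(ii), $\gamma_r$ is continuous in $r$. Letting $a,b\to H(t)$ proves \eqref{eq:general}. For $F=\R$, Lemma~\ref{lem:para}(iii) gives $\gamma_\R(t)\ge1/H(t)>1$, and \eqref{eq:main} follows.
\end{proof}

Formula \eqref{eq:main} contains \eqref{eq:intro} and also holds at $t=0$. The second formula in \eqref{eq:general} is \cite[Theorem 4.3]{Bal}, with the image localised in time.

Continuity of $H$ was used only at the point $t$. The theorem is therefore true for any Borel Hurst function, simultaneously at all its points of continuity. Suppose in particular that $H$ is c\`adl\`ag, with left limits in $(0,1)$. At each of its countably many jumps $t$, the same proof applies to $F=(-\infty,t)$ and to $F=(t,\infty)$, with the corresponding one-sided limit of $H$ in place of $H(t)$. The local dimension of the graph at $t$ is the larger of the two values obtained.

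\section{Box dimension and H\"older regularity}\label{sec:more}

We first recover \cite[Theorem 4.1]{Bal}. The argument follows the original one, with Lemma~\ref{lem:path} and Theorem~\ref{th:haus} as its only probabilistic inputs.

\begin{theorem}\label{th:box}
Let $D_f(t)$ denote the local lower Box dimension of $\gr(f)$ at $t$. With probability one,
\[
 \forall t\in\R\setminus\{0\};\quad D_X(t)=(2-H(t))\vee D_H(t).
\]
The same holds for the upper Box dimension.
\end{theorem}

\begin{proof}
The proof is identical for both dimensions. Lemmas~\ref{lem:path}(i) and \ref{lem:box} give $D_X\le(2-H)\vee D_H$ everywhere. Theorem~\ref{th:haus} and Lemma~\ref{lem:para}(iii) give $D_X\ge2-H$ everywhere. If $\partial_hB(t,H(t))\ne0$, Lemmas~\ref{lem:path}(ii) and \ref{lem:box} give
\[
 D_H(t)\le(2-H(t))\vee D_X(t)=D_X(t).
\]
Choose a deterministic countable set $T\subset\R\setminus\{0\}$ such that $\gr(D_H,T)$ is dense in $\gr(D_H,\R\setminus\{0\})$. Almost surely $D_H\le D_X$ on $T$. Since $D_X$ is upper semi-continuous by its definition, the inequality extends to every $t\ne0$.
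\end{proof}

We turn to the pointwise exponent $\alpha_{f,t}$, the supremum of those $\alpha$ for which $f(u)-f(t)=O(|u-t|^\alpha)$ as $u\to t$. To bound it from above at all times, we need the following form of local nondeterminism.

\begin{lemma}\label{lem:lnd}
Let $I\subset\R\setminus\{0\}$ be a compact interval, $b>\max_IH$ and $N\ge1$. For all small $\delta>0$ and all progressions $t_j=x+j\delta$, $0\le j\le N$, contained in $I$,
\[
 \forall\lambda\in\R^{N+1};\quad\Var\Bigl(\sum_j\lambda_jX_{t_j}\Bigr)\ge c\,\delta^{2b}|\lambda|^2.
\]
\end{lemma}

\begin{proof}
Put $h_j=H(t_j)$ and $z_j=\lambda_j\kappa(h_j)\delta^{h_j}$, so that $|z|\ge c\delta^b|\lambda|$. Define
\[
 P(\eta)=\sum_jz_j\e^{ij\eta}\eta^{-h_j},\qquad R(\eta)=\sum_jz_j\eta^{-h_j}.
\]
Keep only the frequencies $\xi=\eta/\delta$ with $1\le\eta\le2$ in \eqref{eq:spectral}. The variance is then at least
\[
 \int_1^2|\e^{ix\eta/\delta}P-R|^2\,\frac{\dd\eta}\eta
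 \ge\int_1^2|P|^2\,\frac{\dd\eta}\eta-2\,\Bigl|\int_1^2\e^{ix\eta/\delta}P\bar R\,\frac{\dd\eta}\eta\Bigr|.
\]
Since $|x|$ is bounded below, an integration by parts bounds the last term by $C\delta|z|^2$. If $z\ne0$, then $P$ does not vanish identically on $[1,2]$. Indeed, $P$ is analytic on $\C\setminus(-\infty,0]$, and its last non-zero term dominates as $\eta\to-i\infty$. Compactness of $H(I)^{N+1}\times\{|z|=1\}$ now gives $\int_1^2|P|^2\,\dd\eta/\eta\ge c|z|^2$, which proves the lemma.
\end{proof}

Let $m_t=\inf\{j\ge1:\partial_h^jB(t,H(t))\ne0\}$. The next statement is \cite[Proposition 3.2]{Bal}. The upper bound uses the counting argument of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}, which rules out cancellations when $m_t\alpha_{H,t}=H(t)$.

\begin{theorem}\label{th:point}
With probability one, $\alpha_{X,t}=H(t)\wedge m_t\alpha_{H,t}$ for every $t\in\R$. If the product has the form $\infty\cdot0$, it is to be read as the exponent at $t$ of $u\mapsto B(t,H(u))$.
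\end{theorem}

\begin{proof}
Put $Y_u=B(t,H(u))$. By Lemma~\ref{lem:path}(i), $X_u-Y_u=O(|u-t|^a)$ for every $a<H(t)$. By Taylor's formula, $\alpha_{Y,t}=m_t\alpha_{H,t}$. Hence $H(t)\wedge\alpha_{X,t}=H(t)\wedge m_t\alpha_{H,t}$, and it suffices to prove $\alpha_{X,t}\le H(t)$ for all $t$.

Take $I$ and $b$ as in Lemma~\ref{lem:lnd}, let $\beta>b$, and choose $N$ with $N(\beta-b)>1$. The covariance matrix of $(X_{t_j}-X_{t_0})_{1\le j\le N}$ is at least $c\delta^{2b}$ times the identity, so this vector has density at most $C\delta^{-Nb}$. Summing over the progressions in $I$ with $x\in\delta\Z$, we obtain
\[
 \Prob\Bigl(\exists x:\ \max_j|X_{t_j}-X_{t_0}|\le\delta^\beta\Bigr)\le C\delta^{N(\beta-b)-1}\longrightarrow0\qquad(\delta\to0).
\]
If $\alpha_{X,t}>\beta$ at some interior point $t$ of $I$, this event occurs for all small $\delta$. That has probability zero by Fatou's lemma. Taking $b$, $\beta$ and the endpoints of $I$ rational settles all $t\ne0$.

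Finally, $X_0=0$, and $X_u$ has standard deviation $\|f_{1,H(u)}\|\,|u|^{H(u)}$. So $\Prob(|X_u|\le|u|^\beta)\to0$ as $u\to0$ whenever $\beta>H(0)$, and Fatou's lemma settles $t=0$.
\end{proof}

\section{Appendix: two covering lemmas}

Part (i) of the first lemma is \cite[Lemma 2.1]{PS} in our normalisation.

\begin{lemma}\label{lem:para}
Let $A\subset\R^2$ and $0<a\le b\le1$. Then:
\begin{enumerate}
\item[(i)] $\dimH A\le\psi_a(\dim_aA)$;
\item[(ii)] $\dim_bA\le\dim_aA\le\frac ba\dim_bA<\infty$;
\item[(iii)] $\dim_a\gr(f,I)\ge1/a$ for every function $f$ and every non-degenerate interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of $\varrho_a$-diameter at most $r\le1$ has Euclidean diameter at most $2r$, so $\dimH A\le\dim_aA$. Such a set is also covered by at most $2r^{1-1/a}$ squares of side $r^{1/a}$. For $s=1+a(\gamma-1)$ we have $r^{1-1/a}\,r^{s/a}=r^\gamma$. Taking $\gamma>\dim_aA$ proves (i).

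On sets of diameter at most one, $\varrho_b\le\varrho_a\le\varrho_b^{a/b}$. Together with $\dim_1A\le2$, this proves (ii). For (iii), project onto the time axis with the metric $|u-v|^a$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $0<a<1$, and let $f,g$ be continuous on a non-degenerate compact interval $I$, with $|f(u)-f(v)|\le C(|u-v|^a+|g(u)-g(v)|)$. Then
\[
 \dim\gr(f,I)\le(2-a)\vee\dim\gr(g,I),
\]
where $\dim$ is either the lower or the upper Box dimension.
\end{lemma}

\begin{proof}
Let $N_\delta(f)$ be the number of squares of the $\delta$-grid that meet $\gr(f,I)$. By the intermediate value theorem, $N_\delta(f)$ is comparable to the sum of $1+\delta^{-1}\operatorname{osc}f$ over the columns of the grid above $I$, and likewise for $g$. Hence $N_\delta(f)\le C(\delta^{a-2}+N_\delta(g))$. Take logarithms and let $\delta\to0$.
\end{proof}

\end{document}
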